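\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{\LARGE{\bf A short construction of convex sets with a
prescribed number of weak$^*$ derived sets}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{large}

\noindent{\bf Abstract:} Ostrovskii proved that, in the dual of any
nonreflexive Banach space, the number of weak$^*$ derivations needed
to pass from a convex set to its weak$^*$ closure can be any countable
successor ordinal. We give a short self-contained proof, in which the
convex set is a sublevel set of an explicit convex function on a cone.
The same proof covers countable limit ordinals, and so answers a
question of Silber.

\section{Introduction}

Let $X$ be a real or complex Banach space and let $A\subset X^*$. We
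write ${\overline{A}\,}^*$ for the weak$^*$ closure of $A$ and
$B_{X^*}$ for the closed unit ball of $X^*$. The {\it weak$^*$ derived
sets} of $A$ are
\[A^{(0)}=A,\qquad
A^{(1)}=\bigcup_{M=1}^\infty{\overline{A\cap MB_{X^*}}\,}^{*},\qquad
A^{(\beta+1)}=\bigl(A^{(\beta)}\bigr)^{(1)},\]
and $A^{(\beta)}=\bigcup_{\gamma<\beta}A^{(\gamma)}$ when $\beta$ is a
limit ordinal. They increase with $\beta$ and with $A$, and they all
lie in ${\overline{A}\,}^*$. The {\it order} of a convex set $A$ is
the least $\beta$ with $A^{(\beta)}={\overline{A}\,}^*$.

These sets go back to Mazurkiewicz \cite{Maz30} and Banach
\cite[Annexe]{Ban32}, who studied them for linear subspaces. McGehee
\cite{McG68} found subspaces of $\ell_1=c_0^*$ of arbitrarily large
countable order, and Humphreys and Simpson \cite{HS96} later gave an
elementary construction based on well-founded trees. Ostrovskii
\cite{Ost87} showed that every countable successor ordinal is the
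order of a subspace of $X^*$ whenever $X$ is separable and not
quasi-reflexive. For separable $X$, the order of a subspace is never a
limit ordinal, see \cite{HS96}.

For convex sets the relevant condition is nonreflexivity. Answering a
question of Garc\'ia, Kalenda and Maestre \cite{GKM10}, Ostrovskii
\cite{Ost11} found a convex set of order greater than $1$ in the dual
of every nonreflexive space. Silber \cite{Sil21} obtained all finite
orders and the order $\omega+1$, and Ostrovskii \cite{Ost23} obtained
all countable successor ordinals. Our purpose is to give a short proof
of the theorem of \cite{Ost23}. The proof does not distinguish between
successor and limit orders, so it yields the following statement.

\begin{theorem}\label{T:Main} For every nonreflexive Banach space $X$
and every countable ordinal $\alpha\ge1$, there is a convex set
$A\subset X^*$ such that $A^{(\alpha)}={\overline{A}\,}^*$ and
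$A^{(\beta)}\ne{\overline{A}\,}^*$ for all $\beta<\alpha$.
\end{theorem}

With $\alpha+1$ in place of $\alpha$, this gives a convex set for
which $\alpha$ is the least ordinal satisfying $A^{(\alpha)}\ne
A^{(\alpha+1)}={\overline{A}\,}^*$, which is the main theorem of
\cite{Ost23}. For a limit ordinal $\alpha$, it answers affirmatively
\cite[Section 3, Question 1]{Sil21}. That question was left open in
\cite{Ost23} and, as far as we know, has not been answered since.

Several ingredients come from earlier work. The positive cone of a
biorthogonal system with bounded partial sums, and the use of large
weights to force unboundedness, are taken from
\cite{Ost11,Sil21,Ost23}. Linear relations between coordinates which
are lost one layer at a time under derivation appear in \cite{HS96}
and \cite{Sil21}. The correction by a weak$^*$ cluster point in
Section~\ref{S:A} is borrowed from the lifting lemma of \cite{Ost11}.

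What is new is the choice of $A$. In \cite{Ost23} it is the convex
hull of vectors indexed by the terminal vertices of a forest, and most
of the work goes into describing derived forests and limits of convex
combinations. We define $A$ by one inequality, which bounds the total
violation of a family of one-sided linear constraints. Its weak$^*$
closure is then the whole positive cone, and each derivation is
controlled by a direct estimate. Forests, the passage to a separable
subspace, and the Krein--\v Smulian theorem are not needed. We use
only the theorems of Hahn--Banach, Banach--Alaoglu, and Helly.

Sections \ref{S:Levels}--\ref{S:Set} describe the set, and Section
\ref{S:Proof} contains the proof of Theorem \ref{T:Main}. From now on
$X$ and $\alpha$ are fixed, and $\mathbb{N}=\{1,2,\dots\}$.

\section{Levels and ladders}\label{S:Levels}

We regard $-1$ as smaller than every ordinal. Since $\alpha$ is
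countable, there is a map
\[r:\mathbb{N}\to\{-1\}\cup\{\gamma:\ 0\le\gamma<\alpha\}\]
which takes each of these values infinitely often. We call $r(n)$ the
{\it level} of $n$.

For $0\le\gamma<\alpha$ we choose an infinite set
$S_\gamma\subset\mathbb{N}$, the {\it ladder} to $\gamma$. If $\gamma$
is $0$ or a successor, $S_\gamma$ consists of all numbers of level
$\gamma-1$. If $\gamma$ is a limit ordinal, we take ordinals
$\gamma_1<\gamma_2<\dots$ with supremum $\gamma$ and let $S_\gamma$
consist of one number from each level $\gamma_k$. In both cases:

\begin{enumerate}[{\bf (L1)}]
\item $r(m)<\gamma$ for every $m\in S_\gamma$.
\item If $\beta<\gamma$, then $r(m)\ge\beta$ for all but finitely many
$m\in S_\gamma$.
\end{enumerate}

\section{Coordinates in the dual space}\label{S:Coord}

Nonreflexivity enters only through the next lemma. It is a form of a
classical result of James \cite{Jam64} (see \cite{Pel62,Sin62} for a
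version with basic sequences), and we recall the standard proof.

\begin{lemma}\label{L:Bio} There are a sequence $\{z_n\}\subset X$ and
a bounded sequence $\{z_n^*\}\subset X^*$ such that
$z_m^*(z_n)=\delta_{mn}$ and $\|z_1+\dots+z_n\|\le1$ for all $m,n$.
\end{lemma}

\begin{proof} We use Helly's theorem \cite[Section 1.9]{Meg98}: if $Y$
is a Banach space, $y^{**}\in Y^{**}$ and $\|y^{**}\|<R$, then on any
given finite subset of $Y^*$ the functional $y^{**}$ agrees with some
$y\in Y$ of norm at most $R$.

Take $x^{**}\in X^{**}\setminus X$ with $\|x^{**}\|<1$, and $\Phi\in
X^{***}$ which vanishes on $X$ and has $\Phi(x^{**})=1$. Put $x_0=0$.
For $n=1,2,\dots$, apply Helly's theorem first to $\Phi$ and then to
$x^{**}$. This gives $z_n^*\in X^*$ and then $x_n\in X$ with
\begin{gather*}
\|z_n^*\|\le\|\Phi\|+1,\qquad x^{**}(z_n^*)=1,\qquad
z_n^*(x_k)=0\ \hbox{ for }k<n,\\
\|x_n\|\le1,\qquad z_m^*(x_n)=x^{**}(z_m^*)=1\ \hbox{ for }m\le n.
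\end{gather*}
Set $z_n=x_n-x_{n-1}$.
\end{proof}

We call the numbers $f_n=f(z_n)$ the {\it coordinates} of $f\in X^*$;
they need not determine $f$. The cone
\[K=\{f\in X^*:\ f_n\ge0\hbox{ for all }n\}\]
is convex and weak$^*$ closed. Evaluating $f$ at $z_1+\dots+z_n$ and
letting $n\to\infty$, we get
\begin{equation}\label{E:Sum}
\sum_{n=1}^\infty f_n\le\|f\|\qquad\hbox{for }f\in K.
\end{equation}

\section{Construction of the convex set}\label{S:Set}

For $f\in K$ and $n$ with $r(n)\ge0$, let
\[d_n(f)=\max\Bigl\{0,\ f_n-2^{-n}\sum_{m\in S_{r(n)}}f_m\Bigr\}.\]
Thus $d_n(f)$ is the amount by which $f$ violates the constraint that
$f_n$ be at most $2^{-n}$ times the mass of $f$ on the ladder to
$r(n)$. Each $d_n$ is convex on $K$, and \eqref{E:Sum} gives
\begin{equation}\label{E:d}
d_n(f)\le f_n\le d_n(f)+2^{-n}\|f\|.
\end{equation}
For $0\le\beta\le\alpha$ we put
\[D_\beta(f)=\sum_{n:\ r(n)\ge\beta}d_n(f),\]
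which is finite by \eqref{E:Sum} and \eqref{E:d}, and
\[U_\beta=\{f\in K:\ D_\beta(f)<1\},\qquad
V_\beta=\{f\in K:\ D_\beta(f)\le1\}.\]
The set we need is
\[A=U_0.\]
It is convex because $D_0$ is a convex function on $K$.

\section{Proof of Theorem \ref{T:Main}}\label{S:Proof}

One derivation removes the constraints of the lowest remaining level
and keeps all the others. More precisely, we prove two inclusions for
every $0\le\beta<\alpha$:

\begin{enumerate}[{\bf (A)}]
\item $U_{\beta+1}\subset(U_\beta)^{(1)}$.
\item $(V_\beta)^{(1)}\subset V_{\beta+1}$.
\end{enumerate}

\subsection{Proof of item (A)}\label{S:A}

Let $f\in U_{\beta+1}$. By \eqref{E:Sum}, there is $N$ with
\[D_{\beta+1}(f)+\sum_{n>N}f_n<1.\]
Let $h$ be a weak$^*$ cluster point of the bounded sequence
$\{z_m^*\}_{m\in S_\beta}$. All coordinates of $h$ are zero. The set
\[G=\bigl\{f+2^N\|f\|\,(z_m^*-h):\ m\in S_\beta\bigr\}\subset K\]
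is bounded and has $f$ in its weak$^*$ closure, so it is enough to
check that $G\subset U_\beta$.

The coordinates of $g\in G$ are those of $f$, except that $2^N\|f\|$
is added at one place $m\in S_\beta$, and $r(m)<\beta$ by (L1). Hence,
whenever $r(n)\ge\beta$, we have $g_n=f_n$ and $d_n(g)\le d_n(f)\le
f_n$. If $r(n)=\beta$ and $n\le N$, then $d_n(g)=0$, because
$2^{-n}g_m\ge\|f\|\ge g_n$. Therefore
\[D_\beta(g)\le D_{\beta+1}(f)+\sum_{n>N}f_n<1.\]

\subsection{Proof of item (B)}\label{S:B}

Let $f$ be in the weak$^*$ closure of $V_\beta\cap MB_{X^*}$ for some
$M$. Then $f\in K$. Fix a finite set $F\subset\{n:\ r(n)>\beta\}$. By
(L2), for all sufficiently large $N$ we have $F\subset\{1,\dots,N\}$
and
\[\{m\in S_{r(n)}:\ m>N\}\subset T:=\{m>N:\ r(m)\ge\beta\}
\qquad\hbox{for each }n\in F.\]
For such $N$ and any $g\in V_\beta\cap MB_{X^*}$,
\begin{align*}
\sum_{n\in F}\Bigl(g_n-2^{-n}\sum_{m\in S_{r(n)},\ m\le N}g_m\Bigr)
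&\le\sum_{n\in F}\Bigl(d_n(g)+2^{-n}\sum_{m\in T}g_m\Bigr)\\
&\le\sum_{n\in F}d_n(g)+\sum_{m\in T}\bigl(d_m(g)+2^{-m}M\bigr)\\
&\le1+2^{-N}M.
\end{align*}
The second inequality uses $\sum_n2^{-n}=1$ and \eqref{E:d}. The third
holds because $F$ and $T$ are disjoint subsets of $\{n:\
r(n)\ge\beta\}$ and $D_\beta(g)\le1$.

The left-hand side involves finitely many coordinates of $g$, so it is
weak$^*$ continuous, and the bound $1+2^{-N}M$ holds also for $g=f$.
Letting $N\to\infty$, we obtain
\[\sum_{n\in F}\Bigl(f_n-2^{-n}\sum_{m\in S_{r(n)}}f_m\Bigr)\le1.\]
The supremum of the left-hand side over all finite $F\subset\{n:\
r(n)>\beta\}$ is $D_{\beta+1}(f)$. Thus $f\in V_{\beta+1}$.

\subsection{End of the proof of Theorem \ref{T:Main}}

We show by transfinite induction that
\begin{equation}\label{E:Main}
U_\beta\subset A^{(\beta)}\subset V_\beta\qquad
\hbox{for all }0\le\beta\le\alpha.
\end{equation}
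This is clear for $\beta=0$, and items (A) and (B) give the step from
$\beta$ to $\beta+1$. If $\beta$ is a limit ordinal, then
$D_\beta(f)=\inf_{\gamma<\beta}D_\gamma(f)$ for $f\in K$, since the
series $\sum d_n(f)$ converges and the sets $\{n:\ r(n)\ge\gamma\}$
decrease to $\{n:\ r(n)\ge\beta\}$. Consequently
\[U_\beta=\bigcup_{\gamma<\beta}U_\gamma\subset
\bigcup_{\gamma<\beta}A^{(\gamma)}=A^{(\beta)}\subset
\bigcup_{\gamma<\beta}V_\gamma\subset V_\beta,\]
and \eqref{E:Main} is proved.

No number has level $\ge\alpha$, so $D_\alpha=0$ and $U_\alpha=K$. As
$K$ is weak$^*$ closed and contains $A$, \eqref{E:Main} gives
\[K\subset A^{(\alpha)}\subset{\overline{A}\,}^*\subset K.\]
Hence $A^{(\alpha)}={\overline{A}\,}^*=K$. If $\beta<\alpha$, take $n$
of level $\beta$. Then $2z_n^*\in K$, and $d_n(2z_n^*)=2$ because
$n\notin S_\beta$ by (L1). So $2z_n^*\notin V_\beta$, and
$A^{(\beta)}\ne K$ by \eqref{E:Main}.\qed

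\subsection{Comment}

Limit orders become possible because $A$ tolerates a total violation
less than $1$. If $\alpha$ is a limit ordinal, a functional $f\in K$
may violate constraints on a set of levels which is unbounded in
$\alpha$. Its violations are summable, however, so $D_\beta(f)<1$ for
some $\beta<\alpha$, and $f$ already belongs to $A^{(\beta)}$.

When $X$ is separable, every convex subset of $X^*$ is known to have
countable order (see \cite[p.~213]{Ban32} and the discussion in
\cite[Section 1]{Ost23}). Weak$^*$ closed convex sets have order $0$.
Together with Theorem \ref{T:Main}, this shows that for a separable
nonreflexive $X$ the orders of convex subsets of $X^*$ are exactly the
countable ordinals.

\end{large}

\end{document}
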